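\documentclass[a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Willmore minimizers of large genus spanning two coaxial circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} The model case of the Dirichlet problem for Willmore surfaces
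consists of two coaxial circles of radius $\alpha$ at distance $2$, with a prescribed slope
$\beta$. It is known to have a solution of revolution for all $\alpha$ and $\beta$. We study
the minimization problem without symmetry, in every genus $g$, for $\beta\neq0$ and large
$\alpha$. If $g\leq c\,\alpha\log\alpha$, then the infimum is the energy of two spherical caps
and is not attained. If $g\geq C\alpha\log\alpha$, then it is smaller and is attained by an
embedded surface. There is also a minimizer among all genera, and its genus exceeds
$c\,\alpha\log\alpha$. Hence minimizers do not inherit the rotational symmetry of the data,
and two round circles can force arbitrarily complicated topology. The results hold on an open
set of rotationally symmetric data.
\end{abstract}

\noindent\textbf{Keywords:} Willmore boundary problem, symmetry breaking, Li-Yau inequality,
monotonicity formula, Scherk tower.

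\noindent\textbf{MSC(2020)}: 49Q10, 53C42 (primary), 35J35, 49Q20 (secondary).

\section{Introduction}

The \emph{Willmore energy} of an immersion $f\colon\Sigma\to\R^3$ of a compact oriented
surface is
\[
  \W(f)=\int_\Sigma H^2\dd\mu_f ,
\]
where $H$ is the mean of the principal curvatures and $\mu_f$ is the area measure. In the
\emph{Dirichlet} or \emph{clamped} problem, one minimizes $\W$ among connected surfaces with
given boundary curves and given co-normal. A minimizer solves $\Delta H+|A^0|^2H=0$, where
$A^0$ is the trace-free part of the second fundamental form $A$.

For rotationally symmetric data on two coaxial circles, this problem has mostly been studied
within surfaces of revolution. That leaves three basic questions. Are the minimizers of
revolution also minimizers among all annuli? In which genera does a minimizer exist? What is
the topology of a minimizer if the genus is left free? To our knowledge these questions were
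open. We answer them for an open set of data, the second one up to a constant factor in the
genus.

\subsection{State of the art}

The classical data are those of a profile $u\colon[-1,1]\to(0,\infty)$ with
\begin{equation}\label{eq:ab}
  u(\pm1)=\alpha,\qquad u'(-1)=-u'(1)=\beta .
\end{equation}
Solutions of revolution are constructed by minimization among even graphs in \cite{DDG08} for
$\beta=0$ and in \cite{DFGS11} for all $\alpha>0$ and $\beta\in\R$. Minimizers among
parametrized profile curves, for more general data, are obtained in \cite{EG19,ES24,Sch24}.
Mandel \cite{Man18} shows that a solution of revolution need not share the \emph{reflection}
symmetry of its data.

For general boundary curves, Sch\"atzle \cite{Sch10} finds branched Willmore immersions into
$\R^3\cup\{\infty\}$ whose topology is not prescribed. Novaga-Pozzetta \cite{NP20} find
connected minimizing varifolds if the infimum is below $4\pi$, and also examine two coaxial
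circles. With the topology fixed, discs of prescribed area are treated in \cite{DPR20}, and
surfaces of given genus spanning one planar curve in \cite{Poz21}. There, it is shown that one
circle with its planar co-normal bounds no minimizer of positive genus. More recent work
concerns curvature varifolds with boundary \cite{KZ26} and M\"obius bands spanning a circle
\cite{BK26}.

For closed surfaces, the least energy $\beta_g$ in genus $g\geq1$ satisfies
$2\pi^2\leq\beta_g<8\pi$ \cite{MN14,Kus89} and $\beta_g\to8\pi$ \cite{KLS10}. According to the
recent preprint \cite{Pre26}, the minimizers of large genus are Lawson's surfaces, which
resemble two spheres desingularized along a circle. The same shape appears below. In the closed
problem, however, one has to impose the genus, since the absolute minimizer is the sphere. Here,
the boundary data force it.

\subsection{Main results}

Let $\H^2=\R\times(0,\infty)$ be the hyperbolic half-plane. We rotate its points $(x,r)$ to
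$(x,r\cos\varphi,r\sin\varphi)\in\R^3$. The data consist of points $p_0,p_1\in\H^2$ and
directions $\tau_0,\tau_1\in\S^1$. For $y=0,1$, the surface is required to leave the circle
generated by $p_y$ in the direction generated by $(-1)^y\tau_y$.

\begin{definition}
Let $\lambda\geq1$ and $d>0$. The data $(p,\tau)$ are \emph{$(\lambda,d)$-crossing} if there
are unit speed geodesics $c_0,c_1\colon\R\to\H^2$ with $c_0(0)=c_1(0)=o$ and numbers
$d_0,d_1\in[d/\lambda,\lambda d]$ such that
\begin{enumerate}[(i)]
\item $c_y(-d_y)=p_y$, and $c_y'(-d_y)$ is a positive multiple of $(-1)^y\tau_y$;
\item any two of the lines $\R c_0'(0)$, $\R c_1'(0)$, $\R(0,1)$ make an angle of at least
$1/\lambda$.
\end{enumerate}
\end{definition}

With strict inequalities, these conditions are open in $(p,\tau)$. The geodesic $c_y$ generates
a round sphere $S_y$, and the two spheres meet in the circle $Z$ generated by $o$. The boundary
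circle divides $S_y$ into two closed caps: $D_y$, generated by $c_y([-d_y,\infty))$, and its
complement $E_y$. The caps $E_0,E_1$ are disjoint, and we write $E=E_0\cup E_1$. The caps
$D_0,D_1$ satisfy the boundary conditions and cross along $Z$. Their total energy is
\[
  T=4\pi-2\pi\bigl(\tau_1^{(2)}-\tau_0^{(2)}\bigr),
\]
see \cite[Appendix C]{Sch24}.

Attaching $E$ to a smooth surface with the given boundary data produces a closed $C^{1,1}$
immersion. We use this to formulate the boundary conditions in the class of weak immersions,
which is recalled in Section~\ref{sec:pre}.

\begin{definition}
Let $\Sigma_g$ be the closed connected oriented surface of genus $g\geq0$. The class $\F_g$
consists of the weak immersions $f\colon\Sigma_g\to\R^3$, each together with a continuous map
$\iota\colon E\to\Sigma_g$ such that $f\circ\iota=\mathrm{id}_E$. The surface with boundary is
the restriction of $f$ to $\Sigma_g\setminus\iota(E)$, and
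\begin{equation}\label{eq:mg}
  m_g:=\inf_{f\in\F_g}\W\bigl(f|_{\Sigma_g\setminus\iota(E)}\bigr)
      =T+\inf_{f\in\F_g}\bigl(\W(f)-8\pi\bigr).
\end{equation}
\end{definition}

Our first result concerns prescribed genus.

\begin{theorem}\label{thm:genus}
For every $\lambda\geq1$ there are $d_*,c,C>0$ such that the following holds for all
$(\lambda,d)$-crossing data with $d<d_*$.
\begin{enumerate}[(a)]
\item If $g\leq c\,|\log d|/d$, then $m_g=T$ and the infimum is not attained.
\item If $g\geq C|\log d|/d$, then $m_g\leq T-c/g$.
\item Whenever $m_g<T$, the infimum is attained. Every minimizer is an embedding and, in a
conformal parametrization, a smooth Willmore immersion on $\Sigma_g\setminus\iota(E)$.
\end{enumerate}
\end{theorem}

The competitors used for (a) are smooth, so (a) also holds among immersions that are smooth up
to the boundary. In (c), the boundary conditions hold in the $W^{2,2}$ sense of $\F_g$. We do
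not address higher regularity at the boundary. Our second result concerns free genus.

\begin{theorem}\label{thm:free}
Under the same assumptions, $\inf_{g\geq0}m_g$ is attained by a compact embedded surface. Every
minimizer has genus greater than $c\,|\log d|/d$, and none is rotationally symmetric.
\end{theorem}

Consider the data \eqref{eq:ab} with $\beta\neq0$ fixed and $\alpha\to\infty$. The geodesics
meet at $o=(0,\sqrt{\alpha^2+2\alpha\beta-1})$, their slopes there tend to $\pm\beta$, and
$\alpha d_y\to\sqrt{1+\beta^2}$. So the data are $(\lambda,1/\alpha)$-crossing for some
$\lambda=\lambda(\beta)$, and we obtain the following.

\begin{corollary}
For every $\beta\neq0$ there are $\alpha_*,c,C>0$ such that, for $\alpha>\alpha_*$, the
Dirichlet problem with the data \eqref{eq:ab} has no minimizer in any genus
$g\leq c\,\alpha\log\alpha$ and an embedded minimizer in every genus
$g\geq C\alpha\log\alpha$. The infimum among annuli is $4\pi(1+\beta/\sqrt{1+\beta^2})$, and
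every annulus of revolution has strictly larger energy. Minimizers among all genera exist and
have genus greater than $c\,\alpha\log\alpha$.
\end{corollary}

\begin{remark}
Theorem 1.1 of the preprint \cite{Pre26} and the area expansion of Lawson's surfaces in
\cite{HHT23} give $\beta_g\geq8\pi-C/g$. Granting this, $m_g\geq T-C/g$. Comparing with
Theorem~\ref{thm:genus}(b), the minimizers in Theorem~\ref{thm:free} then have genus of order
exactly $|\log d|/d$. Nothing else in this article depends on \cite{Pre26}.
\end{remark}

\subsection{Strategy of proof and outline}

By \eqref{eq:mg}, the value $T$ corresponds to the Li-Yau threshold $8\pi$ of the closed
surface. A competitor with smaller energy is therefore embedded, although its two sheets leave
the boundary on a collision course. In Section~\ref{sec:low}, we compare the cost of avoiding
the collision with the degree of the Gauss map. This gives the lower bound on the genus,
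including the logarithm. In Section~\ref{sec:comp}, we replace the crossing by a Scherk tower.
It lowers the energy by an amount of order $1/g$, and it fits between the boundary circles once
$(\log g)/g$ is small compared to $d$. Section~\ref{sec:proof} uses the monotonicity formula,
with and without boundary, to rule out degenerations of minimizing sequences.
Appendix~\ref{app} contains an approximation lemma.

\section{Geometric preliminaries and notation}\label{sec:pre}

Throughout, the data are $(\lambda,d)$-crossing and $d$ is small in terms of $\lambda$. The
constants $c,C>0$ depend only on $\lambda$ and may change from line to line. After a translation
along the axis and a dilation, $o=(0,1)$. Then $Z$ is a unit circle and the radii of $S_0,S_1$
are at most $C$. We write $\gamma\in[1/\lambda,\pi-1/\lambda]$ for the angle between $c_0'(0)$
and $c_1'(0)$.

\subsection{Weak immersions}

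A \emph{weak immersion} is a map $f\in W^{1,\infty}\cap W^{2,2}(\Sigma_g,\R^3)$ whose induced
metric is bounded below by a smooth metric. After a bi-Lipschitz change of parameters, it is a
conformal weak immersion of a Riemann surface, see \cite{KL12,Riv14}. If $f\in\F_g$ is
conformal, then it is smooth on $\iota(\operatorname{int}E)$, where it is an injective conformal
map into the spheres $S_y$.

With $K$ the Gauss curvature, we have
\begin{equation}\label{eq:gb}
  |A|^2=4H^2-2K=|A^0|^2+2H^2,\qquad
  \int_{\Sigma_g}|A^0|^2\dd\mu_f=2\W(f)+8\pi(g-1).
\end{equation}
The measure $|A^0|^2\dd\mu_f$ is invariant under conformal changes of the ambient metric. In
particular, $\W$ is invariant under M\"obius transformations whose pole is not on the surface.

\begin{theorem}[{Kuwert-Li \cite[Sections 4 and 5]{KL12}, see also \cite{Riv14}}]\label{thm:kl}
Let $g\geq1$ and let $f_k\colon\Sigma_g\to\R^3$ be weak immersions with $\sup_k\W(f_k)<8\pi$.
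After passing to a subsequence and reparametrizing, there are M\"obius transformations
$\sigma_k$, a finite set $X\subseteq\Sigma_g$ and an injective weak immersion $F$ such that
\[
  F_k:=\sigma_k\circ f_k\rightharpoonup F\quad\text{in }
  W^{2,2}_{\mathrm{loc}}(\Sigma_g\setminus X,\R^3).
\]
The $F_k$ are weak immersions whose metrics are locally uniformly bounded above and below on
$\Sigma_g\setminus X$.
\end{theorem}

In \cite{KL12}, the energies must also stay below $4\pi+\sum_i(\beta_{g_i}-4\pi)$ for each
partition of $g$ into at least two positive integers $g_i$. By \cite{MN14}, this number is at
least $4\pi^2-4\pi>8\pi$. Under the stated convergence, the integrals of $H^2$ and $|A^0|^2$
over open sets are lower semi-continuous.

\subsection{The monotonicity formula}

Let $V$ be a compactly supported integral $2$-varifold in $\R^3$ without boundary, with weight
$\mu$, density $\theta$ and mean curvature vector $\vec H\in L^2(\mu)$. Simon's formula
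\cite{Sim93}, \cite[Appendix A]{KS04} gives, for every $z\in\R^3$,
\begin{equation}\label{eq:mon}
  4\pi\theta(z)+\int\Bigl|\vec H+2\frac{(x-z)^\perp}{|x-z|^2}\Bigr|^2\dd\mu(x)=\W(V).
\end{equation}
The integrand vanishes at $x$ exactly if $z$ lies on the \emph{mean curvature sphere} at $x$,
that is, on the tangent sphere or plane with mean curvature vector $\vec H(x)$. This sphere is
M\"obius invariant. So if the integral vanishes, then inversion at $z$ produces zero mean
curvature. The local form of the formula gives, for $\rho>0$,
\begin{equation}\label{eq:loc}
  \frac{\mu(B_\rho(z))}{\rho^2}\leq C\,\W(V),\qquad
  \frac{\mu(B_\rho(z))}{\rho^2}+\int_{B_\rho(z)}H^2\dd\mu\geq c
  \quad\text{if }z\in\operatorname{supp}\mu .
\end{equation}

For a weak immersion $f$, one has $\theta(z)=\#f^{-1}(z)$, see \cite[Section 3]{KL12}. Thus
\eqref{eq:mon} contains the Li-Yau inequality \cite{LY82}: $\W(f)\geq4\pi$, and $f$ is injective
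if $\W(f)<8\pi$. We also need the version with boundary from \cite[Appendix B]{NP20} and
\cite[Section 2.2]{Sch24}. Estimating its boundary integral, we get for every coordinate disc
$U$ and every $z\in f(U)\setminus f(\partial U)$
\begin{equation}\label{eq:lyb}
  4\pi\leq\W(f|_U)+2\,\frac{\operatorname{length}(f|_{\partial U})}
  {\operatorname{dist}(z,f(\partial U))}.
\end{equation}

\section{Lower bounds for the genus}\label{sec:low}

The next proof is a length-area argument. Its model is the first main theorem of value
distribution theory, by which a holomorphic map that is nearly constant on a large set, but not
everywhere, has large degree.

\begin{proposition}\label{prop:low}
Let $f\in\F_g$ be injective with $\W(f)\leq8\pi$. Then
\begin{equation}\label{eq:low}
  g>c\,|\log d|/d .
\end{equation}
Moreover, there are disjoint compact sets $Q_+,Q_-\subseteq\R^3\cup\{\infty\}$, independent of
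$f$ and $g$, with
\begin{equation}\label{eq:Q}
  \int_{f^{-1}(Q_\pm)}|A^0|^2\dd\mu_f\geq c/d .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: normalization.} Let $\Phi$ be a M\"obius transformation which maps $Z$ to the
$x_3$-axis and the rotation axis to the unit circle in $\{x_3=0\}$. The component of
$S_y\setminus Z$ containing $E_y$ is mapped onto a half-plane
\[
  P_y=\{\rho v_y+te_3:\rho>0,\ t\in\R\},
\]
where $v_0,v_1$ are horizontal unit vectors at angle $\gamma$. Assign the number
$\zeta=e^{s+i\varphi}$ to the point obtained by rotating $c_y(s)$, $s<0$, through the angle
$\varphi$. This identifies the component conformally with the unit disc, and $E_y$ with
$\{|\zeta|\leq e^{-d_y}\}$. Since $\Phi$ maps the point $\zeta=0$ to $v_y$, it maps
$\{|\zeta|=e^{-a}\}$ to the circle in $P_y$ with center $(\coth a)v_y$ and radius $1/\sinh a$.
Take $a=2d_y$. For $|t|\leq1$, the point $\rho_y(t)v_y+te_3$ with
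\[
  \rho_y(t)=\frac{1+t^2}{\coth a+\sqrt{\sinh^{-2}a-t^2}}
  \in\Bigl[\frac{d}{2\lambda},\,3\lambda d\Bigr]
\]
then lies in the interior of $\Phi(E_y)$.

Parametrize $f$ conformally. As $f(\Sigma_g)$ is a null set, there are M\"obius transformations
$\Phi'$ arbitrarily close to $\Phi$ whose pole is not on $f(\Sigma_g)$. Approximate
$\Phi'\circ f$ by Lemma~\ref{lem:approx}. Given $\eta=\eta(\lambda)>0$, to be fixed in Step 2,
we obtain a smooth closed embedded surface $M$ of genus $g$ with $\W(M)\leq9\pi$ and with the
following property. For $y=0,1$ and $|t|\leq1$, there is a point $a_y(t)\in M\cap\{x_3=t\}$ with
\[
  |a_y(t)-\rho_y(t)v_y-te_3|\leq\eta d,\qquad |N(a_y(t))-N_y|\leq\sqrt d .
\]
Here $N$ is the Gauss map of $M$, and $N_y$ is a unit normal of $P_y$ which does not depend
on $t$.

\textbf{Step 2: in each slice, one sheet turns.} Let $t\in(-1,1)$ be a regular value of $x_3$ on
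$M$, and put $L=6\lambda d$. Let $\ell_y\colon[0,L]\to M\cap\{x_3=t\}$ follow the level curve
with unit speed, starting at $a_y(t)$ in the direction close to $-v_y$. We claim that, for small
$\eta$,
\begin{equation}\label{eq:turn}
  \max_{[0,L]}|N\circ\ell_y-N_y|\geq\eta\quad\text{for $y=0$ or for $y=1$.}
\end{equation}
Suppose not. Since $\ell_y'=\pm e_3\times N/|e_3\times N|$, we then have
$|\ell_y'+v_y|\leq2\eta$. On $[0,L]^2$, the map $(s_0,s_1)\mapsto\ell_0(s_0)-\ell_1(s_1)$
therefore differs by at most $26\lambda\eta d$ from
\[
  (s_0,s_1)\mapsto(\rho_0(t)-s_0)v_0-(\rho_1(t)-s_1)v_1 .
\]
Both maps take values in the horizontal plane. The second one is an affine bijection with a zero
inside the square, and its modulus on the boundary is at least $d\sin(1/\lambda)/(2\lambda)$. For
small $\eta$, the first map thus has degree $\pm1$ about $0$, and the two arcs meet. As $M$ is
embedded, the normal at the common point is within $\eta$ of both $N_0$ and $N_1$. This is
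impossible if $\eta<\sin(1/(2\lambda))$, which proves \eqref{eq:turn}.

\textbf{Step 3: proof of \eqref{eq:low}.} Define
\[
  u_y=\tfrac12\log\bigl(d+|N-N_y|^2\bigr)\ \text{ on }M,\qquad
  \psi_y(\nu)=\frac1{d+|\nu-N_y|^2}\ \text{ on }\S^2 .
\]
Along the arc given by \eqref{eq:turn}, the oscillation of $u_y$ is at least
$\log(\eta/\sqrt{2d})\geq\frac14|\log d|$. We apply the Cauchy-Schwarz inequality on this arc and
integrate in $t$. Since $|\nabla x_3|\leq1$, the co-area formula gives
\begin{equation}\label{eq:cap}
  \sum_{y=0,1}\int_M|\nabla u_y|^2\dd\mu\geq\frac{|\log d|^2}{8L}.
\end{equation}
On the other hand, $|\nabla u_y|^2\leq\psi_y(N)|A|^2=\psi_y(N)(4H^2-2K)$. The Gauss map has
degree $1-g$, so
\[
  \int_M\psi_y(N)K\dd\mu=(1-g)\int_{\S^2}\psi_y=(1-g)\,\pi\log(1+4/d).
\]
Using $\psi_y\leq1/d$ for the term with $H^2$, we conclude from \eqref{eq:cap} that
\[
  \frac{|\log d|^2}{48\lambda d}\leq\frac{72\pi}{d}+4\pi(g-1)\log(1+4/d).
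\]
For small $d$, this is \eqref{eq:low}.

\textbf{Step 4: proof of \eqref{eq:Q}.} Along the arc given by \eqref{eq:turn}, the normal moves
by at least $\eta/2$. So the integral of $|A|^2$ over the arc is at least $\eta^2/(4L)$. Let
$M_\pm=M\cap\{x_1^2+x_2^2\leq\frac14,\ \frac12\leq\pm x_3\leq1\}$. Integrating in $t$ and using
\eqref{eq:gb},
\[
  \int_{M_\pm}|A^0|^2\dd\mu\geq\frac{\eta^2}{8L}-18\pi\geq\frac cd .
\]
Put $Q_\pm=\Phi^{-1}(\{x_1^2+x_2^2\leq1,\ \frac14\leq\pm x_3\leq2\})$. Keep $\Phi'$ fixed and
close to $\Phi$, and pass to the limit in Lemma~\ref{lem:approx}. The conformal invariance of
$|A^0|^2\dd\mu$ gives \eqref{eq:Q}.
\end{proof}

\begin{corollary}\label{cor:strict}
If $g\leq c\,|\log d|/d$, then $\W(f)>8\pi$ for every $f\in\F_g$.
\end{corollary}

\begin{proof}
Suppose that $\W(f)\leq8\pi$, with $f$ conformal. By Proposition~\ref{prop:low}, some point $z$
has at least two preimages. By \eqref{eq:mon}, it has exactly two, and the integral in
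\eqref{eq:mon} vanishes. Let $I$ be the inversion at $z$. Then $I\circ f$ is conformal with zero
mean curvature on the connected set $\Sigma_g\setminus f^{-1}(z)$. Hence it is harmonic and real
analytic there. An open piece of it lies in $I(S_0)$, which must therefore be a plane. By
analyticity, $f(\Sigma_g)\subseteq S_0$. This contradicts $E_1\subseteq f(\Sigma_g)$.
\end{proof}

\section{Comparison surfaces}\label{sec:comp}

\subsection{Small necks}

Joining spheres by small catenoids is a standard construction, cf.\ \cite{Kus89}. Since our
spheres are transversal, we first rotate a tangent plane.

\begin{lemma}\label{lem:neck}
For every $g\geq0$ and $\varepsilon>0$, there is a smooth $f\in\F_g$ with
$\W(f)<8\pi+\varepsilon$.
\end{lemma}

\begin{proof}
Orient $S_0$ and $S_1$ in any way and choose $g+1$ points of $Z$. Near each of them, taken as the
origin, we make three changes away from $E$.

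First, write each sphere as a graph over its tangent plane and cut off the graph function, so
that it vanishes on the disc of radius $r$ and is unchanged outside radius $2r$. The energy
changes by $O(r^2)$.

Second, let $R\colon\R\to SO(3)$ be smooth, equal to the identity on $(-\infty,0]$ and constant
on $[1,\infty)$. Choose it such that $R(1)$ maps the flat disc of $S_1$ onto that of $S_0$ and
reverses the orientation. Replace the flat disc of $S_1$ by
\[
  x\mapsto R\bigl(\Lambda^{-1}\log(r/|x|)\bigr)x .
\]
The differential of this map is within $O(1/\Lambda)$ of an isometry. Its second derivatives are
$O(1/(\Lambda|x|))$ and vanish for $|x|<re^{-\Lambda}$. So for large $\Lambda$, it is an
immersion with energy $O(1/\Lambda)$.

Third, the two sheets now contain the same flat disc, with opposite orientations. Let $\chi$ be a
cut-off function in this disc which equals $1$ near $0$. Replace the two copies of the disc by
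the graphs of $\pm\delta\chi(x)\operatorname{arcosh}(|x|/\delta)$ over $\{|x|\geq\delta\}$. They
form a catenoid where $\chi=1$, and their energy tends to $0$ as $\delta\to0$.

The result is a smooth oriented surface of genus $g$. Choosing $r$, $\Lambda$ and $\delta$ in
this order proves the claim.
\end{proof}

\subsection{A Scherk tower}

The complement of the rotation axis is conformal to the product $\H^2\times\S^1$, where $\S^1$
has length $2\pi$. We mark quantities in the product metric by a bar, and write $\bar n$ for the
component of the unit normal along $\S^1$.

\begin{lemma}\label{lem:prod}
Let $f$ be a closed $C^{1,1}$ immersion into $\R^3$ which, outside a compact subset of
$\H^2\times\S^1$, consists of four spherical caps centered on the axis. Then
\[
  \W(f)=8\pi+\int\bigl(\bar H^2-\bar n^2\bigr)\dd\bar\mu .
\]
\end{lemma}

\begin{proof}
In $\H^2\times\S^1$, the caps are flat, totally geodesic half-cylinders with $\bar n=0$. So
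$\int\bar K\dd\bar\mu=2\pi(\chi-4)$, where $\chi$ is the Euler characteristic of the closed
surface. The ambient sectional curvature of a tangent plane is $-\bar n^2$. By the Gauss
equation, $\frac12|\bar A^0|^2=\bar H^2-\bar n^2-\bar K$. By conformal invariance and
\eqref{eq:gb}, the integral of the left-hand side is $\W(f)-2\pi\chi$.
\end{proof}

Exact minimal saddle towers in $\H^2\times\R$ are constructed in \cite{MR12}. As our surface has
to contain $E$, we use a truncated Euclidean tower instead.

\begin{proposition}\label{prop:scherk}
If $g\geq C|\log d|/d$, then there is $f\in\F_g$ with $\W(f)\leq8\pi-c/g$.
\end{proposition}

\begin{proof}
Put $\vartheta=\gamma/2$ and $m=g+1$. Scherk's tower
\[
  \cos^2\vartheta\,\cosh\frac{\xi_1}{\cos\vartheta}
  -\sin^2\vartheta\,\cosh\frac{\xi_2}{\sin\vartheta}=\cos z
\]
is an embedded minimal surface in $\R^2\times\R$, see e.g.\ \cite[Section 2]{Kap97}. Its quotient
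by the period $2\pi$ is a sphere with four punctures. Its quotient by $2\pi m$ is therefore
orientable of genus $m-1=g$, with four ends. These \emph{wings} are graphs over vertical
half-planes with horizontal directions $(\pm\cos\vartheta,\pm\sin\vartheta)$. If $s\geq0$ is the
horizontal coordinate in such a half-plane, then the graph function $w$ satisfies
\[
  |w|+|Dw|+|D^2w|\leq Ce^{-s}.
\]
The rest of the tower lies in $\{|\xi|\leq C\}$. We translate along the $\xi_1$-axis so that the
two half-planes with directions $(\cos\vartheta,\pm\sin\vartheta)$ lie in planes through the
$z$-axis.

On each wing, cut $w$ off to zero between $s=2\log m$ and $s=2\log m+1$, and discard the part
$s>2\log m+2$. The mean curvature is $O(m^{-2})$ on the cut-off region and zero elsewhere. So
$m$ periods have energy at most $Cm^{-3}$. Scaling by $1/m$ gives a compact surface
$M\subseteq\R^2\times\S^1$ on which
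\begin{equation}\label{eq:M}
  |\xi|\leq C\frac{\log m}m,\qquad |A|\leq Cm,\qquad
  \mu(M)\leq C\frac{\log m}m,\qquad \int_MH^2\dd\mu\leq\frac C{m^3}.
\end{equation}

Identify $\R^2$ isometrically with $T_o\H^2$ such that $(\cos\vartheta,\pm\sin\vartheta)$
correspond to $-c_0'(0)$ and $-c_1'(0)$. Map $M$ into $\H^2\times\S^1$ by
$(\xi,z)\mapsto(\exp_o\xi,z)$. Near its boundary, each wing is now the product of a curve with
$\S^1$. Continue each of the four curves by its tangent geodesic ray.

Two of these rays run along $c_0$ and $c_1$ in the negative direction, starting at distance at
most $C(\log m)/m$ from $o$. If $m\geq C|\log d|/d$ with $C$ large, then this distance is less
than $d/\lambda$. The caps generated by these two rays thus contain $E_0$ and $E_1$. The other two
rays start near $o$ with directions near $c_0'(0)$ and $c_1'(0)$. So they are not vertical and
also generate compact caps. We have obtained a $C^{1,1}$ immersion $f\in\F_g$.

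In normal coordinates, the product metric differs from the flat one by $O(|\xi|^2)$, and its first
derivatives are $O(|\xi|)$. By \eqref{eq:M}, we get on $M$
\[
  |\bar H-H|\leq C\bigl(|\xi|^2|A|+|\xi|\bigr)\leq C\frac{\log^2m}m,
  \qquad\text{so}\qquad
  \int_M\bar H^2\dd\bar\mu\leq C\frac{\log^5m}{m^3}.
\]
Each period of the unscaled tower has a point with vertical normal. Around it, there is a region
of area at least $c$ on which the vertical component of the normal has modulus at least $\frac12$.
Hence $\int_M\bar n^2\dd\bar\mu\geq c\,m\cdot m^{-2}$. Outside $M$, we have $\bar H=\bar n=0$.
Lemma~\ref{lem:prod} gives
\[
  \W(f)\leq8\pi-\frac cm+C\frac{\log^5m}{m^3},
\]
and $m$ is large because $d$ is small.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first determine the shape of all competitors below the Li-Yau threshold. In particular, they
cannot escape to infinity. The parity argument in Step 2 follows \cite{KLS10}.

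\begin{proposition}\label{prop:shape}
Let $\varepsilon>0$. If $d$ is small in terms of $\lambda$ and $\varepsilon$, then for every $g$
and every $f\in\F_g$ with $\W(f)<8\pi$, the Hausdorff distance between $f(\Sigma_g)$ and
$S_0\cup S_1$ is at most $\varepsilon$.
\end{proposition}

\begin{proof}
Consider a sequence of data with $d\to0$, and images $M_j$ of such immersions. Along a
subsequence, the spheres converge to two spheres, again called $S_0,S_1$, which meet in $Z$ at an
angle $\gamma\in(0,\pi)$. The caps $E_y$ converge to caps bounded by $Z$. It suffices to show that
a subsequence of $M_j$ converges to $S_0\cup S_1$.

\textbf{Step 1: a limit varifold.} Fix at least $c\rho^{-3}$ disjoint balls of radius $2\rho$ in
the unit ball. If $M_j$ meets all the concentric balls of radius $\rho$, then summing
\eqref{eq:loc} gives $\rho^{-3}\leq C(\rho^{-2}+1)$. So for a fixed small $\rho$ and along a
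subsequence, one of them misses every $M_j$. Invert at a point of this ball which is not on
$S_0\cup S_1$, and keep the notation. It is enough to prove convergence after this inversion.

Now the $M_j$ lie in a fixed ball and have bounded area. By \cite{All72}, a subsequence converges
to an integral varifold $V$ with $\W(V)\leq8\pi$. Its weight $\mu$ is at least the area measure of
the two limit caps. We may assume that $M_j$ converges in Hausdorff distance to a connected set.
By \eqref{eq:loc}, a definite amount of energy concentrates at each point of this set outside
$\operatorname{supp}\mu$. So there are only finitely many such points, and by connectedness there
are none. It remains to show that $\operatorname{supp}\mu=S_0\cup S_1$.

\textbf{Step 2: $\theta\geq2$ on $Z$.} Suppose that $\theta(z)<2$ for some $z\in Z$, and take a
tangent cone of $V$ at $z$. It is stationary and integral, so its link is a finite geodesic net
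with integer multiplicities \cite{AA76}. The property of having no boundary modulo $2$ is
preserved under convergence of integral varifolds with locally bounded first variation
\cite{Whi09}. It therefore passes from $M_j$ to $V$ and to the cone. So at each point of the net,
an even number of arcs meet, counted with multiplicity. This number is twice the density of the
cone there, hence at most $2\theta(z)<4$. Thus the link is a union of disjoint great circles, and
the cone is a plane. But it contains two half-planes at angle $\gamma\in(0,\pi)$, a contradiction.

\textbf{Step 3: rigidity.} By Step 2 and \eqref{eq:mon}, we have $\theta=2$ on $Z$, and the
integral in \eqref{eq:mon} vanishes for every $z\in Z$. Using a countable dense set of such $z$,
we see that the mean curvature sphere at $\mu$-almost every point contains $Z$. Invert at a point
of $Z$, so that $Z$ becomes a line. The image of $V$ is stationary, and almost all of its affine
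tangent planes contain this line. Hence it is a cone about every point of the line. So it consists
of half-planes bounded by the line, four in number when counted with multiplicity.

By stationarity, their unit directions satisfy $v_0+v_1+v_2+v_3=0$. Two of them, say $v_0$ and
$v_1$, come from the limit caps, and $v_0\neq\pm v_1$. A non-zero vector in the plane is a sum of
two unit vectors in at most one way, up to order. Therefore $\{v_2,v_3\}=\{-v_0,-v_1\}$. This
means that $\operatorname{supp}\mu=S_0\cup S_1$.
\end{proof}

\begin{proposition}\label{prop:ex}
If $m_g<T$, then $m_g$ is attained.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:strict}, $g\geq1$. Let $f_k\in\F_g$ be a minimizing sequence with
$\W(f_k)\leq8\pi-\delta$ for some $\delta>0$. By Proposition~\ref{prop:shape} with
$\varepsilon=1$, the images lie in a fixed ball. Take $\sigma_k$, $X$, $F_k$ and $F$ from
Theorem~\ref{thm:kl}.

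\textbf{Step 1: $F_k\to F$ uniformly.} The convergence is locally uniform outside $X$. Suppose
that, along a subsequence, $x_k\to x\in X$ and $|F_k(x_k)-F(x)|\geq\varepsilon>0$. Let $U_r$ be
the coordinate disc of small radius $r$ about $x$. The map $F$ is Lipschitz, and $F_k\to F$ in
$W^{1,2}(\partial U_r)$ by compactness of the trace. So for large $k$, the curve
$F_k|_{\partial U_r}$ has length $O(r)$ and lies within distance $O(r)$ of $F(x)$. By
\eqref{eq:lyb} with $z=F_k(x_k)$,
\[
  \W(F_k|_{U_r})\geq4\pi-O(r/\varepsilon).
\]
Lower semi-continuity on the complement of $\overline{U_r}$ gives
\[
  8\pi-\delta\geq4\pi-O(r/\varepsilon)+\W(F|_{\Sigma_g\setminus U_r}).
\]
Letting $r\to0$ contradicts $\W(F)\geq4\pi$.

\textbf{Step 2: a subsequence of $\sigma_k$ converges.} Otherwise, along a subsequence, there are
$a,b\in\R^3\cup\{\infty\}$ such that $\sigma_k\to b$ locally uniformly outside $a$. Let $Q$ be one
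of the sets $Q_\pm$ of Proposition~\ref{prop:low} with $a\notin Q$. Then $\sigma_k(Q)$ shrinks to
$b$. The set $F^{-1}(b)$ has at most one point. Let $U$ be open with closure in
$\Sigma_g\setminus F^{-1}(b)$. For large $k$, it is disjoint from
$f_k^{-1}(Q)=F_k^{-1}(\sigma_k(Q))$. Since the $f_k$ are injective, \eqref{eq:Q}, \eqref{eq:gb}
and lower semi-continuity yield
\[
  \frac cd+\int_U|A^0_F|^2\dd\mu_F
  \leq\liminf_{k\to\infty}\int_{\Sigma_g}|A^0_{F_k}|^2\dd\mu_{F_k}\leq16\pi+8\pi(g-1).
\]
As $U$ exhausts $\Sigma_g\setminus F^{-1}(b)$, the integral on the left tends to
$2\W(F)+8\pi(g-1)\geq8\pi g$. Hence $c/d\leq8\pi$, which is false for small $d$.

\textbf{Step 3: conclusion.} Let $\sigma_k\to\sigma$. By Step 1, $f_k$ converges to
$f=\sigma^{-1}\circ F$ uniformly in the spherical metric. As the $f_k$ are uniformly bounded, $f$
takes values in $\R^3$. So $f$ is an injective weak immersion with
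$\W(f)=\W(F)\leq\lim_k\W(f_k)$. Its image contains $E$, since the image of each $f_k$ does. With
$\iota=f^{-1}|_E$, we get $f\in\F_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
In view of \eqref{eq:mg}, part (a) follows from Corollary~\ref{cor:strict} and
Lemma~\ref{lem:neck}. Part (b) is Proposition~\ref{prop:scherk}. In (c), a minimizer exists by
Proposition~\ref{prop:ex}. Any minimizer $f$ has $\W(f)<8\pi$ and is therefore injective. If
$\phi$ is smooth with compact support in $\Sigma_g\setminus\iota(E)$, then $f+t\phi\in\F_g$ for
small $|t|$. So $f$ is a weak Willmore immersion on $\Sigma_g\setminus\iota(E)$. By Rivi\`ere's
regularity theorem \cite{Riv08,Riv14}, it is smooth there in conformal coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Lemma~\ref{lem:approx}, every weak immersion of $\Sigma_g$ has energy at least $\beta_g$. So
$m_g\geq T-(8\pi-\beta_g)$, and the right-hand side tends to $T$ by \cite{KLS10}. By
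Theorem~\ref{thm:genus}(b), $\inf_gm_g<T$. Hence the infimum equals $m_g$ for some $g$, and
Theorem~\ref{thm:genus}(c) provides an embedded minimizer. By Theorem~\ref{thm:genus}(a), every
minimizer has genus greater than $c\,|\log d|/d$, which exceeds $1$ for small $d$. A closed
connected embedded surface which is invariant under all rotations about an axis has genus at
most~$1$.
\end{proof}

\appendix
\section{Approximation of weak immersions}\label{app}

The following argument goes back to Schoen-Uhlenbeck \cite{SU83}. For immersions, see also
\cite[Section 5]{KL12}.

\begin{lemma}\label{lem:approx}
For every weak immersion $f$, there are smooth immersions $f_k\to f$ in $W^{2,2}$ such that
$H^2\dd\mu$ and $|A|^2\dd\mu$ converge in $L^1$. The convergence is locally smooth on every open
set where $f$ is smooth. If $f$ is injective, then the $f_k$ are embeddings for large $k$.
\end{lemma}

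\begin{proof}
In each of finitely many charts, $df$ takes values in a compact set of injective matrices. By the
Poincar\'e inequality, the mean oscillation of $df$ on a disc $B$ is at most a constant times
$\|D^2f\|_{L^2(B)}$. This tends to $0$ uniformly with the radius of $B$. Define $f_k$ by
mollifying $f$ at scale $1/k$ in the charts and patching with a partition of unity. Then $df_k$
is uniformly close to the means of $df$ on discs of radius comparable to $1/k$. So for large $k$,
it also takes values in a fixed compact set of injective matrices. Together with $f_k\to f$ in
$W^{2,2}$, this gives the statements on convergence.

For nearby points $x\neq x'$, let $B$ be the disc about $x$ of radius $2|x-x'|$, and let $L_k$ be
the mean of $df_k$ on $B$. The Morrey and Sobolev-Poincar\'e inequalities give
\[
  |f_k(x)-f_k(x')-L_k(x-x')|\leq C\,|x-x'|\,\|D^2f_k\|_{L^2(B)} .
\]
The functions $|D^2f_k|^2$ are equi-integrable. So on small discs, the $L_k$ are uniformly
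injective and the last factor is uniformly small. Hence the $f_k$ are injective on discs of a
radius independent of $k$. If $f$ is injective, then uniform convergence shows that $f_k$ also
separates all other pairs of points for large $k$.
\end{proof}

\end{document}
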